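# Low-dimensional Bose gases beyond Gaussian phase fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the one-particle density matrix of a weakly interacting homogeneous Bose gas to two loops, one order beyond existing quasicondensate theories. The result includes the interactions between phase and density fluctuations. It is free of infrared and ultraviolet divergences in one, two and three dimensions, at zero and nonzero temperature. In one dimension the two-loop term factorizes, and we obtain it in closed form at all distances and for any ratio of temperature to chemical potential. At zero temperature it multiplies Popov's amplitude of the power-law decay by $e^{-1/(16K^2)}$, where $K$ is the Luttinger parameter. In two dimensions we evaluate the correction in the thermal regime and find the corresponding universal constant in the amplitude of the algebraic order.

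## I. Introduction

Phase fluctuations destroy the condensate of a one-dimensional Bose gas, and that of a two-dimensional gas at nonzero temperature. The remaining coherence is described by the one-particle density matrix $g_1(\mathbf x)=\langle\psi^\dagger(\mathbf x)\psi(\mathbf 0)\rangle$, which is measured in interference and time-of-flight experiments.

Al Khawaja, Andersen, Proukakis and Stoof [1] obtained an infrared-finite theory in any dimension by keeping the phase fluctuations in the exponent of $g_1$. Mora and Castin [2] developed a systematic expansion and showed that, to leading order, $\ln(g_1/n)$ follows from Bogoliubov theory. Capogrosso-Sansone *et al.* [3] gave a diagrammatic treatment with error estimates. In all three works $g_1$ is calculated with noninteracting quasiparticles, that is, at one loop. The same holds for Popov's amplitude of the one-dimensional power law [4]. A recent self-consistent resummation [5] does not reproduce the next order even for the energy.

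Integrability provides more in one dimension. The zero-temperature amplitude can be evaluated numerically from exact form factors [6], and the thermal correlation length from nonlinear integral equations [7]. At nonzero temperature and finite coupling, the full function has been studied by Monte Carlo methods [8,9]. To our knowledge, no closed expression for $g_1$ beyond one loop has been given for a quasicondensate.

Here we obtain the next order. Our results are coefficients of the weak-coupling loop expansion, derived by the usual methods of many-body theory. We do not prove bounds on the remainder of that expansion.

Section II contains the two-loop theory in arbitrary dimension. In Sec. III we solve it in one dimension and compare with exact results. Section IV treats two dimensions, and Sec. V concludes.

## II. Two-loop theory

### A. Phase fluctuations

We set $\hbar=m=k_B=1$ and consider
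$$
H=\int d\mathbf x\left[\psi^\dagger\left(-\tfrac12\nabla^2-\mu\right)\psi+\tfrac g2\,\psi^\dagger\psi^\dagger\psi\psi\right],\qquad \mu>0 .
$$
Energies are measured in units of $\mu$ and lengths in units of $\mu^{-1/2}$. The density is then $n=1/g+O(1)$.

In a periodic box, $g\to0$ is a semiclassical limit around the circle $|\psi|^2=1/g$. Gauge-invariant averages have expansions in $g$ whose coefficients do not depend on how the field is parametrized. We take the infinite-volume limit of each coefficient. We calculate with Cartesian fields, and use density and phase only to control large distances. This strategy is familiar from two-dimensional sigma models [10].

Write $g_1=n+\Gamma_1+g\Gamma_2+\dots$, with $\Gamma_j(\mathbf 0)=0$. Then
$$
\ln\frac{g_1(\mathbf x)}{n}=\frac{\Gamma_1(\mathbf x)}{n}+\frac{\Gamma_2(\mathbf x)-\frac12\Gamma_1^2(\mathbf x)}{n^2}+O(n^{-3}). \tag{1}
$$
For a mode with kinetic energy $\epsilon=k^2/2$ we define
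$$
E=\sqrt{\epsilon(\epsilon+2)},\qquad s=\frac{\epsilon}{E},\qquad c=\coth\frac{E}{2T},\qquad y=\frac{c}{2E},
$$
and we abbreviate $\int_k=\int d\mathbf k/(2\pi)^d$. The Bogoliubov momentum distribution is $n_k^B=\frac12(sc-1)+y$. Hence
$$
\Gamma_1=\nu(\mathbf x)-\nu-F(\mathbf x), \tag{2}
$$
$$
\nu(\mathbf x)=\tfrac12\int_k(sc-1)\cos\mathbf k\cdot\mathbf x,\qquad F(\mathbf x)=\int_k y\,(1-\cos\mathbf k\cdot\mathbf x).
$$
Here $\nu=\nu(\mathbf 0)$, and the density to this order is $n=1/g-\nu$. The function $F$ describes the Gaussian phase fluctuations of Ref. [1]. The first term of Eq. (1) is the result of Ref. [2]. Our task is to find $\Gamma_2$.

### B. Quasiparticle interactions

The momentum distribution is the functional derivative $n_k=\delta\Omega/\delta\epsilon_k$ of the grand potential density. We therefore need the standard two-loop diagrams [11] for a general even dispersion.

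Substituting $\psi=g^{-1/2}+(a+ib)/\sqrt2$ gives the normal-ordered interactions
$$
\sqrt{g/2}\;a(a^2+b^2)+\tfrac g8(a^2+b^2)^2 .
$$
We fix the phase of the uniform mode. At given $k\neq0$, the associated Jacobian changes the self-energy only by terms that vanish in the infinite-volume limit.

The contractions are $\langle{:}a^2{:}\rangle=\nu$ and $\langle{:}b^2{:}\rangle=B=\nu+2\bar y$, where $\bar y=\int_k y$. The quartic term and the static shift of $a$ together give
$$
\tfrac g8(3\nu^2+3B^2+2\nu B)-\tfrac g8(3\nu+B)^2=g(\bar y^2-\nu^2).
$$

The cubic term creates three quasiparticles with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$. The squared amplitude is $gW^2/(4s_1s_2s_3)$ and the energy is $\Sigma$, where
$$
W=s_1+s_2+s_3-3s_1s_2s_3,\qquad \Sigma=E_1+E_2+E_3 .
$$
Processes that absorb a quasiparticle follow by reversing the signs of its $E$, $s$ and $c$. Second-order perturbation theory then gives
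$$
\Omega_2=g(\bar y^2-\nu^2)-\frac g{24}\int_{k_1}\int_{k_2}[\mathcal F],\qquad \mathcal F=\frac{W^2}{s_1s_2s_3\,\Sigma}. \tag{3}
$$
The bracket denotes
$$
[\mathcal F]=\tfrac14\sum\mathcal F\,(1+c_1c_2+c_2c_3+c_3c_1),
$$
summed over the four ways of reversing at most one mode. The thermal factor equals $\sinh(\Sigma/2T)/\prod_i\sinh(E_i/2T)$, so resonances $\Sigma=0$ cause no singularity.

Differentiating Eq. (3) gives the two-loop momentum distribution at $k\ne0$:
$$
\frac{n_k^{(2)}}g=-\nu\,\partial_\epsilon(sc)+m_k,\qquad 
m_k=2\bar y\,\partial_\epsilon y-\frac18\int_q\partial_{\epsilon_1}[\mathcal F]. \tag{4}
$$
Here $\mathbf k_1=\mathbf k$, $\mathbf k_2=\mathbf q$, $\mathbf k_3=-\mathbf k-\mathbf q$, and
$$
\partial_\epsilon s=s/E^2,\qquad \partial_\epsilon E=(\epsilon+1)/E .
$$

Equation (4) is infrared finite. As $q\to0$, the terms with mode 1 or 3 reversed have $W=O(q)$. The other two have $W\to2s$ and $\Sigma\to2E$, and they give $\partial_{\epsilon_1}[\mathcal F]\to8y_q\,\partial_\epsilon y$. The region $\mathbf k_3\to0$ contributes equally. Together they cancel the divergence of $2\bar y\,\partial_\epsilon y$. What remains is at most of order $1/q$, and at that order it is odd in $\mathbf q$.

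Equation (4) is also ultraviolet finite. At large $q$,
$$
[\mathcal F]\to\frac{4c(s+1/s)-8}{q^2},\qquad y_q\to\frac1{q^2},\qquad \tfrac12(s_qc_q-1)\to-\frac1{q^2}.
$$
The coefficient of $q^{-2}$ in the total integrand is therefore $\partial_\epsilon\{sc+2y-\frac12c(s+1/s)\}$, which vanishes identically. After angular averaging the remainder is $O(q^{-4})$. In two and three dimensions, $g$ may thus be replaced by the two-body T-matrix in Eq. (4).

The first term of $n_k^{(2)}$ equals $-2g\nu\,\partial_\mu n^B_k$. It is absorbed by evaluating the Bogoliubov theory at $\mu-2g\nu$ instead of $\mu$. To this order that parameter is
$$
gn_0\equiv2gn-\mu, \tag{5}
$$
which is the relation defining the quasicondensate density in Ref. [1], and also the natural variable of Ref. [3]. **In Secs. III and IV we use units with $gn_0=1$.** Then $\Gamma_2$ has Fourier transform $m_k$.

### C. Long-wavelength physics

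The transform at $k\neq0$ determines $\Gamma_2$ only up to a polynomial. To fix it, write $\psi=\sqrt\rho\,e^{i\theta}$, with a lattice regularization as in Ref. [2]. Then $\ln g_1$ is a sum of connected diagrams whose interaction vertices contain only derivatives of $\theta$.

Take first $d=1$ and $T>0$. The propagators of $\delta\rho$, $\partial_x\theta$ and $\partial_\tau\theta$ are analytic in a strip around the real $k$ axis. At nonzero Matsubara frequency this is immediate, and at zero frequency the derivatives cancel the Goldstone pole. All lines therefore decay exponentially with distance. Since $\theta(x)-\theta(0)=\int_0^x\partial_z\theta\,dz$, every connected diagram grows at most linearly in $|x|$.

In the remaining cases the derivative interactions are irrelevant by the usual power counting [12]. Connected diagrams grow at most logarithmically for $d=1$, $T=0$ and for $d=2$, $T>0$. They are bounded when there is a condensate.

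Thus no coefficient in Eq. (1) grows faster than $\Gamma_1$, and the expansion of the logarithm is useful at arbitrarily large distances. In particular,
$$
\Gamma_2-\tfrac12\Gamma_1^2=O(|\mathbf x|). \tag{6}
$$
Together with $\Gamma_2(\mathbf 0)=0$ and reflection symmetry, this removes the polynomial ambiguity. Equations (1), (2), (4) and (6) determine $g_1$ to two loops in any dimension $d\le3$. They also apply to anisotropic lattices and to periodic transverse confinement, and so to these forms of dimensional crossover.

## III. One dimension

### A. Factorization

Let $u=\operatorname{sgn}(k)/\sqrt{k^2+4}$, so that $s=ku$, $2E=k/u$ and $uc=ky$. For $k_1+k_2+k_3=0$ we have $\sum_lk_l^3=3k_1k_2k_3$, and therefore
$$
-2\Sigma\sum_{i<j}u_iu_j=\sum_lk_lu_l-u_1u_2u_3\sum_lk_l(k_l^2+4)=W. \tag{7}
$$
This uses only $u^{-2}=k^2+4$, so it survives all sign reversals. The vertex is thus divisible by its energy denominator, as one expects in an integrable system [13].

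With $R=W/\Sigma=-2\sum_{i<j}u_iu_j$, we have
$$
\mathcal F=\frac{RW}{s_1s_2s_3},\qquad
\partial_{\epsilon_1}\mathcal F=\frac{R\,(s_1-s_2-s_3-3s_1s_2s_3)-R^2E_1(\epsilon_1+1)}{E_1^2\,s_1s_2s_3}.
$$
Multiplying out and using $1/u_i=(k_i^2+4)u_i$ gives
$$
\mathcal F=8\sum_{i<j}u_iu_j\Big(1+\frac1{k_ik_j}\Big), \tag{8}
$$
$$
\begin{aligned}
\frac{k^2}8\,\partial_{\epsilon_1}\mathcal F={}&-\frac1{k_2k_3}+\Big(1-\frac{k^2+4}{k_2k_3}\Big)u_2u_3\\
&+\frac{u_1}{k^2+4}\sum_{j=2,3}u_j\Big\{4+\frac{k^4+6k^2+12}{kk_j}-\frac{(k^2+4)^2}{k(k+k_j)}\Big\}.
\end{aligned} \tag{9}
$$

The thermal bracket replaces each $u_iu_j$ by $u_ic_i\,u_jc_j$ and leaves the first term of Eq. (9) unchanged. The principal values $\int_q1/(k_2k_3)$ and $\int_qu_qc_q$ vanish.

The derivative in Eq. (4) also acts on $c_1$. By Eq. (8) this contributes $-\bar y\,\partial_\epsilon c/E$ to $m_k$, which cancels the $\partial_\epsilon c$ term in
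$$
2\bar y\,\partial_\epsilon y=\bar y\,\frac{\partial_\epsilon c}{E}-\frac{4(k^2+2)}{k^2(k^2+4)}\,\bar y\,y .
$$
Collecting the remaining terms, we find
$$
k^2m_k=-\int_qk_2k_3\,y_2y_3+(k^2+4)\Big\{\int_qy_2y_3-2\bar y\,y+2y\,h\Big\}, \tag{10}
$$
where $h(k)=\mathrm P\!\int_q q\,y_q/(k+q)$.

### B. Density matrix

Take $x>0$ and put $f=F'$. All functions of $x$ below are extended evenly. The first term in Eq. (10) is the Fourier transform of $f^2$. The first two terms in braces are the transform of $F^2$.

For the last term, note that the Laplace transform of $F$ has boundary value $\hat F(-ik)=-y/2+ih/k$. The convolution
$$
N(x)=\int_0^xf(z)F(x-z)\,dz
$$
has Laplace transform $p\hat F^2$. Its Fourier transform is therefore $2\,\mathrm{Re}\{-ik\hat F^2(-ik)\}=-2yh$.

The braces in Eq. (10) are thus the transform of
$$
V(x)=F^2-N=\int_0^xdz\int_{x-z}^xdz'\,f(z)f(z'), \tag{11}
$$
and Eq. (10) becomes
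$$
\Gamma_2''=V''-4V-f^2+\text{polynomial}.
$$

For $T>0$, the function $y-T/k^2$ is analytic near the real axis and equals $1/(12T)-T/4$ at $k=0$. Hence $f-T/2$ decays exponentially, and
$$
\int_0^\infty z\,(f-T/2)\,dz=\frac1{24T}-\frac T8 .
$$
Equation (11) then gives, at large $x$,
$$
V\to\frac{T^2x^2}8+\frac1{24}-\frac{T^2}8 .
$$
At $T=0$ we have $f\to1/(2\pi x)$, so $V\to\zeta(2)/4\pi^2=1/24$, in agreement with the same formula.

Condition (6) requires $\Gamma_2''\to T^2/4$, which fixes the polynomial. We arrive at our main one-dimensional result:
$$
\boxed{\;\Gamma_2(x)=V(x)+\int_0^xdz\,(x-z)\Big\{\frac16-\frac{T^2}4+\frac{T^2z^2}2-4V(z)-f^2(z)\Big\}.\;} \tag{12}
$$
Together with Eqs. (1) and (2), this expresses the two-loop density matrix through the one-loop function $F$ alone. It holds for all $x$ and $T$, with expansion parameter $\max(1,T)/n$.

### C. Comparison with exact results

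We first consider short distances. Since $f(0^+)=1/2$, Eq. (12) gives $\Gamma_2''(0)=1/6-T^2/4$. This fixes the two-loop kinetic energy. At fixed $\mu$, $T$ and $g$, the term $\Omega_2$ is proportional to the mass, so its kinetic energy is $-\Omega_2$. Undoing the shift (5) adds $g\nu^2$ to the kinetic energy, and we get
$$
\Omega_2=g\Big(\frac1{12}-\frac{T^2}8-\nu^2\Big).
$$
At $T=0$ we have $\nu=-1/\pi$, and passing to fixed density adds $g\nu^2/2$. The result is $\frac g2(\frac16-\frac1{\pi^2})$, which is the exact second-order energy of the Lieb–Liniger gas [14]. This is a stringent test, because the $1/6$ in Eq. (12) was fixed at large distances.

At large distances and $T>0$, Parseval's theorem gives the slope of $\Gamma_2-\Gamma_1^2/2$ in terms of finite-part integrals:
$$
-4T\int_k\frac y{k^2}-\frac12\int_k\frac{c^2}{k^2}-\frac T2(\bar y+\nu)=-\frac18\int_kk^2(c^2-1).
$$
The equality follows from $dc/dE=-(c^2-1)/2T$ and one integration by parts. The right-hand side is $-Tn_n/2$, where $n_n$ is Landau's normal density. The coherence length is thus $2(n-n_n)/T$ to this order, as two-fluid hydrodynamics requires.

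### D. Amplitude at zero temperature

At $T=0$, with $\alpha=1/2\pi$,
$$
f(x)=\frac1\pi\int_0^{\pi/2}e^{-2x\cos\phi}\,d\phi,\qquad (xf')'=4xf-4\alpha .
$$
At large $x$,
$$
F=\ell-\frac{\alpha}{8x^2}+O(x^{-4}),\qquad \ell=\alpha\ln(4e^{\gamma_E}x),
$$
where $\gamma_E$ is Euler's constant. Consequently $\Gamma_1\to2\alpha-\ell$.

Writing $\mathcal I[X]=\int_0^x(x-z)X(z)\,dz$, Eq. (12) reads
$$
\Gamma_2=V+\frac{x^2}{12}+4\,\mathcal I[N]-\mathcal I[4F^2+f^2].
$$
The differential equation for $f$ gives two exact integrals, which can be checked by differentiation:
$$
\int_0^x(4F^2+f^2)\,dz=4x(F^2-2\alpha F+2\alpha^2)+xf^2-2xf'(F-\alpha),
$$
$$
\begin{aligned}
\int_0^xz\,(4F^2+f^2)\,dz={}&x^2(2F^2-2\alpha F+\alpha^2)-\tfrac12F(F+\alpha)\\
&+x(f-xf')F+\tfrac\alpha2x(f+xf')+\tfrac18x^2f'^2 .
\end{aligned}
$$
Inserting the asymptotic form of $F$, we obtain
$$
\mathcal I[4F^2+f^2]=x^2(2\ell^2-6\alpha\ell+7\alpha^2)+\tfrac12\ell^2-\tfrac14\alpha^2+o(1). \tag{13}
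$$

The Laplace transform of $\mathcal I[N]$ is $\hat f^2/p^3$, with $\hat f=\operatorname{arcosh}(2/p)/(\pi\sqrt{4-p^2})$. Setting $\lambda=\ln(4/p)$,
$$
\hat f^2=\alpha^2\Big\{\lambda^2+p^2\Big(\frac{\lambda^2}4-\frac\lambda8\Big)+O(p^4\lambda^2)\Big\}.
$$
The inverse transforms of $\alpha\lambda/p$ and $\alpha^2\lambda^2/p$ are $\ell$ and $\ell^2-1/24$. Therefore
$$
4\,\mathcal I[N]=x^2\Big(2\ell^2-6\alpha\ell+7\alpha^2-\frac1{12}\Big)+\ell^2-\frac{\alpha\ell}2-\frac1{24}+o(1). \tag{14}
$$

Combining Eqs. (13) and (14) with $V\to1/24$ gives $\Gamma_2\to\ell^2/2-\alpha\ell/2+\alpha^2/4$, and so
$$
\Gamma_2-\tfrac12\Gamma_1^2\to\tfrac32\alpha\ell-\tfrac74\alpha^2 .
$$
The double logarithm cancels, as Sec. II C requires.

Let $\eta_1=\alpha/n$. Equation (1) becomes
$$
\ln\frac{g_1}n\to-\eta_1\Big(\frac\ell\alpha-2\Big)+\eta_1^2\Big(\frac32\frac\ell\alpha-\frac74\Big).
$$
The exponent is $\eta=\eta_1(1-\frac32\eta_1)$. In terms of $\gamma=g/n$, Eq. (5) gives $n_0=n(1+\sqrt\gamma/\pi)$, and hence
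$$
2\pi\eta=\sqrt\gamma\,\big(1-\sqrt\gamma/4\pi\big).
$$
This agrees with Haldane's relation $\eta=1/(2K)=v_s/(2\pi n)$ [12] and the exact sound velocity $v_s$ [14]. In our units, $v_s=1-\frac32\eta$ to this order. Expressing the logarithm through $v_sx$ and restoring units, we find
$$
\boxed{\;g_1(x)\simeq n\,\exp\!\Big[-\frac1{16K^2}+O(K^{-3})\Big]\left(\frac{e^{2-\gamma_E}\,\hbar}{4mv_s|x|}\right)^{1/2K}.\;} \tag{15}
$$

Without the exponential this is Popov's result [4]. Even at the Tonks point $K=1$, the correction moves the coefficient of $(nx)^{-1/2}$ from $0.575$ to $0.540$, toward the exact value $0.521$ [15]. The variant of Popov's amplitude in Ref. [16] contains an extra factor $(1+\eta)e^{-\eta}$ and happens to be closer at $K=1$. It was derived at first order, however, and its second-order term is $-\eta^2/2$ rather than the correct $-\eta^2/4$.

## IV. Two dimensions

In two dimensions the two-loop term matters most when $T\gg gn_0$. We take $g\to0$ at fixed
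$$
\eta_0=\frac1{n_0\Lambda^2}=\frac T{2\pi n_0},
$$
where $\Lambda$ is the thermal wavelength, and consider distances $r\gg\Lambda$. In this universal regime only the zero Matsubara frequency remains. The other frequencies shift $n$ and $\mu$ in a way that drops out of $n_0$ [17].

With $\kappa=k/2$, the static propagators of $a$ and $b$ are $P_{a,b}=\frac T2G_{a,b}$, where
$$
G_a=\frac1{1+\kappa^2},\qquad G_b=\frac1{\kappa^2}.
$$
The last term of Eq. (3) reduces to $-(g/2T)\int d\mathbf r\,(3P_a^3+P_aP_b^2)$.

The infrared divergence of this term cancels that of $g\bar y^2$. Their sum is finite, so by dimensional analysis it is a constant times $gT^2$ and does not depend on $\mu$. The density therefore remains $n=n_0+\nu$ at two loops, with $\nu$ evaluated at $gn_0$.

Differentiating with respect to $\epsilon_k$ gives
$$
m_k=\frac{T^2}8\Big\{2D\,(G_a^2-G_b^2)+G_a^2\,(9\Pi_{aa}+\Pi_{bb})+2G_b^2\,\Pi_{ab}\Big\}.
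$$
Here $D=\bar y/T$, and $\Pi_{ij}$ is the convolution of $G_i$ and $G_j$:
$$
\Pi_{aa}=\frac{\operatorname{arsinh}(\kappa/2)}{\pi\kappa\sqrt{\kappa^2+4}},\qquad
\Pi_{ab}=\frac{D+\frac1{2\pi}\ln(1+\kappa^2)}{1+\kappa^2},\qquad
\Pi_{bb}=\frac{2D+\frac1\pi\ln\kappa}{\kappa^2}.
$$
The divergent constant $D$ cancels. This leaves $m_k=T^2\mathcal M(\kappa)/8\pi$, with
$$
\mathcal M=\frac{\ln(1+\kappa^2)}{\kappa^4(1+\kappa^2)}+\frac{\ln\kappa}{\kappa^2(1+\kappa^2)^2}+\frac{9\operatorname{arsinh}(\kappa/2)}{\kappa\sqrt{\kappa^2+4}\,(1+\kappa^2)^2}. \tag{16}
$$
Writing $L=\ln(e^{\gamma_E}r)$, the density matrix is
$$
\frac{g_1(r)}{n_0}=1+\eta_0\{K_0(2r)-L\}-\eta_0^2\int_0^\infty\kappa\,d\kappa\,\{1-J_0(2\kappa r)\}\,\mathcal M(\kappa)+\dots, \tag{17}
$$
to be exponentiated as in Eq. (1).

At small $\kappa$ we have $\mathcal M\simeq(1+\ln\kappa)/\kappa^2$. The Mellin transform of $J_0$ gives, for large $r$,
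$$
\int_0^1\kappa^{\sigma-1}\{1-J_0(2\kappa r)\}\,d\kappa\to L-\tfrac12\sigma L^2+O(\sigma^2).
$$
The integral in Eq. (17) therefore tends to $L-L^2/2+C$, where
$$
C=\lim_{\delta\to0}\Big\{\int_\delta^\infty\kappa\,\mathcal M\,d\kappa+\ln\delta+\tfrac12\ln^2\delta\Big\}.
$$

With $z=\kappa^2$, the first two terms of Eq. (16) are elementary. They contribute $\frac12(1-\zeta(2))$ and $\frac14\zeta(2)$.

The third term contributes $18\pi^2\int_\kappa G_a^2\Pi_{aa}$. The integral $\int_\kappa G_a\Pi_{aa}$ scales as the inverse squared mass, so differentiating it with respect to that mass gives $3\int_\kappa G_a^2\Pi_{aa}=\int_\kappa G_a\Pi_{aa}$. In position space the contribution is then
$$
\tfrac32\int_0^\infty xK_0^3(x)\,dx=\tfrac{\sqrt3}2\,\mathrm{Cl}_2(\pi/3),
$$
where $\mathrm{Cl}_2$ is the Clausen function and we used the known Bessel moment [18].

The $L^2$ term exponentiates. Restoring units, we obtain
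$$
\boxed{\;g_1(r)\simeq n_0\,e^{-C\eta_0^2+O(\eta_0^3)}\left(\frac{e^{\gamma_E}\sqrt{mgn_0}\;r}{\hbar}\right)^{-\eta},\;} \tag{18}
$$
$$
C=\frac12-\frac{\pi^2}{24}+\frac{\sqrt3}2\,\mathrm{Cl}_2\!\Big(\frac\pi3\Big)=0.9677\ldots,
$$
with $\eta=\eta_0+\eta_0^2+O(\eta_0^3)$.

The exponent provides a check. It equals $1/(n_s\Lambda^2)$ with $n_s=n_0-1/\Lambda^2$, which is Landau's superfluid density in this regime. The Gaussian theory of Ref. [1] has $\eta=\eta_0$, and the constant $C$ is absent from Refs. [1–3].

## V. Conclusions

We have extended the quasicondensate theory of the one-particle density matrix by one order, so that it includes the interactions between phase and density fluctuations. Equations (1) and (4) give a finite result in any dimension up to three, at zero and nonzero temperature.

In one dimension the result reduces to Eq. (12), valid at all distances. That formula reproduces the exact second-order energy, the exact correction to the Luttinger exponent and the hydrodynamic coherence length, none of which was used as input. It also yields the correction (15) to Popov's amplitude. In two dimensions, Eqs. (16)–(18) give the two-loop momentum distribution and the amplitude of the algebraic order in the thermal regime.

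The expansion requires weak coupling and small density fluctuations. It does not describe the crossover to the normal gas, or the vortices that drive the Kosterlitz–Thouless transition. We have not evaluated Eq. (4) in three dimensions or for $T\lesssim gn_0$ in two, and the extension to traps remains open.

## References

[1] U. Al Khawaja, J. O. Andersen, N. P. Proukakis and H. T. C. Stoof, Phys. Rev. A **66**, 013615 (2002), cond-mat/0202085.

[2] C. Mora and Y. Castin, Phys. Rev. A **67**, 053615 (2003).

[3] B. Capogrosso-Sansone, S. Giorgini, S. Pilati, L. Pollet, N. Prokof'ev, B. Svistunov and M. Troyer, New J. Phys. **12**, 043010 (2010).

[4] V. N. Popov, JETP Lett. **31**, 526 (1980).

[5] Y. Zhang, X. Ye, Z. Zhou and Z. Liang, arXiv:2611.36819.

[6] A. Shashi, L. I. Glazman, J.-S. Caux and A. Imambekov, Phys. Rev. B **84**, 045408 (2011); A. Shashi, M. Panfil, J.-S. Caux and A. Imambekov, Phys. Rev. B **85**, 155136 (2012).

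[7] O. I. Pâţu and A. Klümper, Phys. Rev. A **88**, 033623 (2013).

[8] G. De Rosi, R. Rota, G. E. Astrakharchik and J. Boronat, arXiv:2301.07626.

[9] R. Senese and F. H. L. Essler, arXiv:2508.17908.

[10] F. David, Commun. Math. Phys. **81**, 149 (1981); S. Elitzur, Nucl. Phys. B **212**, 501 (1983).

[11] S. T. Beliaev, Sov. Phys. JETP **7**, 299 (1958); E. Braaten and A. Nieto, Eur. Phys. J. B **11**, 143 (1999).

[12] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981); V. N. Popov, *Functional Integrals in Quantum Field Theory and Statistical Physics* (Reidel, Dordrecht, 1983).

[13] V. E. Zakharov and E. I. Schulman, Physica D **1**, 192 (1980).

[14] E. H. Lieb, Phys. Rev. **130**, 1616 (1963); M. Takahashi, Prog. Theor. Phys. **53**, 386 (1975); G. Lang, F. Hekking and A. Minguzzi, arXiv:1609.08865.

[15] H. G. Vaidya and C. A. Tracy, Phys. Rev. Lett. **42**, 3 (1979).

[16] G. E. Astrakharchik and S. Giorgini, J. Phys. B **39**, S1 (2006).

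[17] N. Prokof'ev and B. Svistunov, Phys. Rev. A **66**, 043608 (2002).

[18] D. H. Bailey, J. M. Borwein, D. Broadhurst and M. L. Glasser, J. Phys. A **41**, 205203 (2008).
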